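\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfm}{\mathbf{m}}

\begin{document}

\title[Row sequences of Hermite-Pad\'e approximants]
{A short proof of the direct and inverse theorem for row sequences of Hermite-Pad\'e approximants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Montessus de Ballore theorem, Hermite-Pad\'e approximation, system poles, inverse results, linear recurrences}

\subjclass[2020]{Primary 41A21, 41A28; Secondary 41A25, 41A27}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cacoq, de la Calle Ysern, and L\'opez Lagomasino that characterizes the geometric convergence of the common denominators in a row of Hermite-Pad\'e approximants and determines its exact rate. One dimension count yields both the inverse statement and the sharpness of the rate. The direct statement follows by comparing Taylor coefficients.
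\end{abstract}

\maketitle

\section{Introduction}

Consider a vector $\bff=(f_1,\dots,f_d)$ of formal power series in $z$ with complex coefficients. For any such series $g$, we write $[g]_n$ for the coefficient of $z^n$ and $R_0(g)\in[0,\infty]$ for the radius of convergence. A convergent series is identified with its sum and with the meromorphic continuation of that sum. Put $R_0(\bff)=\min_k R_0(f_k)$ and $D_r=\{z:|z|<r\}$. The norm $\|\cdot\|$ of a polynomial is the sum of the moduli of its coefficients. Since degrees will be bounded, any other norm would give the same rates.

\begin{defi}\label{def:HP}
Let $\bfm=(m_1,\dots,m_d)\in\mathbb{N}^d$, where $\mathbb N=\{1,2,\dots\}$, and let $n\ge|\bfm|=m_1+\dots+m_d$. An $(n,\bfm)$ Hermite-Pad\'e approximant of $\bff$ is a vector $(P_1/q,\dots,P_d/q)$ formed with polynomials such that, for $k=1,\dots,d$,
\begin{itemize}
\item[a.1)] $q\not\equiv0$, \quad $\deg q\le|\bfm|$, \quad $\deg P_k\le n-m_k$,
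\item[a.2)] $qf_k-P_k=O(z^{n+1})$.
\end{itemize}
Removing from $q$ the greatest common divisor of $q,P_1,\dots,P_d$ and making the result monic, we obtain the denominator $Q_{n,\bfm}$.
\end{defi}

Solutions always exist, and one is chosen for each $n$. The denominator is said to be unique when all solutions lead to the same $Q_{n,\bfm}$. A row sequence is obtained by fixing $\bfm$ and letting $n\to\infty$.

For $d=1$ these are the rows of the Pad\'e table. Montessus de Ballore \cite{Mon} proved that the denominators in the $m$-th row converge, and do so geometrically, if the function is analytic at the origin and meromorphic with exactly $m$ poles in some disk $D_r$. The converse and the exact rate come from the work of Gonchar \cite{Gon}. Graves-Morris and Saff \cite{GS} extended the direct statement to polewise independent systems. To obtain a converse for systems, Cacoq, de la Calle Ysern, and L\'opez Lagomasino \cite{CCL} introduced the following notion.

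\begin{defi}\label{def:pole}
A polynomial combination of $(\bff,\bfm)$ is a series
\begin{equation}\label{comb}
g=p_1f_1+\dots+p_df_d,\qquad \deg p_k<m_k,
\end{equation}
where the $p_k$ are polynomials. For $\xi\ne0$ and $s\ge1$, let $G_{\xi,s}$ be the set of polynomial combinations that are analytic on a neighborhood of $\overline{D}_{|\xi|}$ apart from a pole of exact order $s$ at $\xi$. The point $\xi$ is a system pole of order $\tau\ge1$ of $\bff$ with respect to $\bfm$ if $G_{\xi,s}$ is non-empty for $1\le s\le\tau$ and empty for $s>\tau$.
\end{defi}

Let $\xi$ be a system pole of order $\tau$. For $g\in G_{\xi,s}$, the largest disk about the origin in which $g$ is meromorphic with at most $s$ poles has radius $R_0((z-\xi)^sg)>|\xi|$. Define
\[
r_{\xi,s}=\sup_{g\in G_{\xi,s}}R_0\bigl((z-\xi)^sg\bigr),
\qquad
R_\xi(\bff,\bfm)=\min_{1\le s\le\tau}r_{\xi,s}.
\]
The supremum is in fact a maximum, as in \cite{CCL}, because $R_0$ takes finitely many values on a finite dimensional space. Let $\mathcal{P}$ be the set of system poles, and let $\mathcal{Q}$ be the monic polynomial having them as zeros, with multiplicities equal to their orders.

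Our aim is to give a simple proof of the main theorem of \cite{CCL}.

\begin{thm}\label{main}
For every vector $\bff$ of formal power series and every $\bfm\in\mathbb{N}^d$, conditions {\rm a)} and {\rm b)} below are equivalent.
\begin{itemize}
\item[a)] $R_0(\bff)>0$, and the orders of the system poles of $\bff$ with respect to $\bfm$ add up to $|\bfm|$.
\item[b)] The denominator $Q_{n,\bfm}$ is unique for all large $n$, and
\[
\theta:=\limsup_{n\to\infty}\|Q_{n,\bfm}-Q\|^{1/n}<1
\]
for some polynomial $Q$ with $\deg Q=|\bfm|$ and $Q(0)\ne0$.
\end{itemize}
When they hold, $Q=\mathcal{Q}$ and $\theta=\theta^*$, where
\begin{equation}\label{rate}
\theta^*:=\max_{\xi\in\mathcal{P}}\frac{|\xi|}{R_\xi(\bff,\bfm)}.
\end{equation}
\end{thm}

The proof in \cite{CCL} relies on incomplete Pad\'e approximants and their convergence in Hausdorff content, studied in \cite{CCL0}. It collects candidates for system poles one circle at a time, and then shows that each candidate has the required order. The direct statement is obtained from contour integrals, and the exactness of the rate takes a further argument. Extensions to orthogonal and multipoint approximants appear in \cite{BoL} and \cite{BLZ}. The work closest to ours is that of L\'opez Lagomasino and Zaldivar Gerpe \cite{LZ}. They treat the combinations \eqref{comb} as solutions of a recurrence and, under weaker hypotheses, proceed circle by circle with the help of theorems of Buslaev \cite{Bus}.

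The simplification comes from counting principal parts in whole annuli $r\le|z|<r/t$, where $\theta<t<1$. In each annulus we get one inequality between dimensions. These inequalities add up to $|\bfm|\le|\bfm|$, so all of them are equalities. This produces combinations with a single prescribed pole $\xi$ in the entire disk $D_{|\xi|/t}$. The system poles, their orders, and the bound $\theta\ge\theta^*$ are therefore found together. Besides the Cauchy-Hadamard formula and principal parts, the proof uses only linear algebra.

Several ingredients are borrowed, although all are proved below. Lemma \ref{lem:gain} isolates the simplest case of the arguments for \cite[Theorems 2.2 and 2.6]{CCL}; see also \cite{Bus,LZ}. Comparing linear conditions on principal parts with zeros of $Q$ is an idea of \cite{CCL}, and filtering solutions by their growth is classical in the theory of difference equations. Theorem \ref{thm:count} is related to the asymptotic expansions in \cite{AP,BL} for recurrences with geometrically convergent coefficients. The direct part keeps the plan of \cite{GS,CCL}, with one identity between coefficients in place of the integrals.

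Section \ref{sec:rec} contains three statements about linear recurrences. In Section \ref{sec:sim} we deduce Theorem \ref{main} from them.

\section{Linear recurrences}\label{sec:rec}

Fix an integer $M\ge1$ and a number $0<t<1$. Let $\Pi_M$ be the space of polynomials of degree at most $M$. For a numerical sequence $(x_n)$ we abbreviate
\[
\rho(x_n)=\limsup_{n\to\infty}|x_n|^{1/n},
\]
so that $\rho([g]_n)=1/R_0(g)$.

In the first two statements, $Q$ and $Q_n$ are elements of $\Pi_M$ satisfying
\begin{equation}\label{hyp}
\deg Q=M,\qquad Q(0)\ne0,\qquad \rho(\|Q_n-Q\|)\le t,
\end{equation}
and we study the formal power series $g$ such that
\begin{equation}\label{rec}
[Q_ng]_n=0\quad\text{for all large }n.
\end{equation}

\begin{lem}\label{lem:gain}
Assume \eqref{hyp}. There is a constant $C\ge1$ such that every solution $g$ of \eqref{rec} which is not a polynomial satisfies
\[
1/C\le R_0(g)\le C\qquad\text{and}\qquad R_0(Qg)\ge R_0(g)/t.
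\]
\end{lem}

\begin{proof}
Writing $Q_n=\sum_{j=0}^M b_{n,j}z^j$, relation \eqref{rec} becomes
\[
b_{n,0}[g]_n+b_{n,1}[g]_{n-1}+\dots+b_{n,M}[g]_{n-M}=0.
\]
The $b_{n,j}$ are bounded, and $b_{n,0}$ and $b_{n,M}$ have non-zero limits. Put $\mu_n=\max_{0\le j<M}|[g]_{n-j}|$. Solving the relation for $[g]_n$ and for $[g]_{n-M}$, we find $C\ge1$, independent of $g$, such that
\[
\mu_n\le C\mu_{n-1}\quad\text{and}\quad\mu_{n-1}\le C\mu_n,\qquad n>n_0(g).
\]
As $g$ is not a polynomial, $\mu_{n_0(g)}>0$. Hence $1/R_0(g)=\rho(\mu_n)$ lies between $1/C$ and $C$. Moreover, for large $n$,
\[
|[Qg]_n|=|[(Q-Q_n)g]_n|\le\|Q-Q_n\|\max\{\mu_n,\mu_{n-1}\},
\]
which gives $1/R_0(Qg)\le t/R_0(g)$.
\end{proof}

The next result is the central step.

\begin{thm}\label{thm:count}
Assume \eqref{hyp}. Let $V$ be an $M$-dimensional space of solutions of \eqref{rec} that contains no non-zero polynomial. If $\xi$ is a zero of $Q$ of multiplicity $\tau$ and $1\le s\le\tau$, then there is $g\in V$ such that $g-(z-\xi)^{-s}$ is analytic in $D_{|\xi|/t}$.
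\end{thm}

\begin{proof}
For $r>0$, consider the subspace $V_r=\{g\in V:R_0(g)\ge r\}$, and let $N(r)$ be the number of zeros of $Q$ in $|z|\ge r$, counted with multiplicity. Let $E_r$ be the span of the fractions $(z-\zeta)^{-j}$, where $\zeta$ is a zero of $Q$ with $r\le|\zeta|<r/t$ and $j$ runs from $1$ to its multiplicity. Then $\dim E_r=N(r)-N(r/t)$.

If $g\in V_r$, then $Qg$ is analytic in $D_{r/t}$ by Lemma \ref{lem:gain}. Thus $g=(Qg)/Q$ is meromorphic in $D_{r/t}$ and has no poles in $D_r$, so the sum $\pi_r(g)$ of its principal parts in $D_{r/t}$ belongs to $E_r$. The linear map $\pi_r:V_r\to E_r$ has kernel $V_{r/t}$. Therefore
\begin{equation}\label{count}
\dim V_r-\dim V_{r/t}\le N(r)-N(r/t),
\end{equation}
with equality exactly when $\pi_r$ is onto.

By \eqref{hyp} and Lemma \ref{lem:gain}, both $\dim V_r$ and $N(r)$ equal $M$ for small $r$ and $0$ for large $r$. If we add \eqref{count} over $r=|\xi|t^k$, $k\in\mathbb{Z}$, both sides telescope to $M$. So equality holds for every $k$. In particular $\pi_{|\xi|}$ is onto, and any $g\in V_{|\xi|}$ with $\pi_{|\xi|}(g)=(z-\xi)^{-s}$ has the required property.
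\end{proof}

In the opposite direction, solutions with a single pole force the polynomials of a recurrence to be small at that pole. Here \eqref{hyp} is not assumed.

\begin{lem}\label{lem:direct}
Let $(q_n)$ be a bounded sequence in $\Pi_M$, let $\xi\ne0$, and let $1\le\tau\le M$. Suppose that for each $s=1,\dots,\tau$ there is a series $g_s$, analytic in $D_{|\xi|/t}$ apart from a pole of exact order $s$ at $\xi$, such that $[q_ng_s]_n=0$ for all large $n$. Then
\[
\rho\bigl(q_n^{(j)}(\xi)\bigr)\le t,\qquad j=0,\dots,\tau-1.
\]
\end{lem}

\begin{proof}
Write $q_n=\sum_{j=0}^M a_{n,j}(z-\xi)^j$; the $a_{n,j}$ are bounded. We show by induction on $s=1,\dots,\tau$ that $\rho(a_{n,s-1})\le t$. The equation $[q_ng_s]_n=0$ reads
\begin{equation}\label{ident}
\sum_{j=0}^M a_{n,j}u_{n,j}=0,\qquad u_{n,j}:=\xi^n\,[(z-\xi)^jg_s]_n.
\end{equation}
For $j\ge s$, the function $(z-\xi)^jg_s$ is analytic in $D_{|\xi|/t}$, so $\rho(u_{n,j})\le t$. For $j<s-1$, it is analytic in $D_{|\xi|}$, so $\rho(u_{n,j})\le1$, while $\rho(a_{n,j})\le t$ by the induction hypothesis. Thus $\rho(a_{n,j}u_{n,j})\le t$ for every $j\ne s-1$, and by \eqref{ident} the same holds for $j=s-1$. Finally,
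\[
(z-\xi)^{s-1}g_s=\frac{c}{z-\xi}+h,\qquad c\ne0,\quad R_0(h)>|\xi|,
\]
so $u_{n,s-1}=-c/\xi+\xi^n[h]_n\to-c/\xi\ne0$. Hence $\rho(a_{n,s-1})\le t$.
\end{proof}

\section{Simultaneous approximation}\label{sec:sim}

From now on $M=|\bfm|$, and $V$ is the space of polynomial combinations \eqref{comb}. It is spanned by the $M$ series $z^if_k$ with $0\le i<m_k$ and $1\le k\le d$. Given $q\in\Pi_M$, a polynomial $P_k$ satisfying a.1) and a.2) exists precisely when $[qf_k]_{n-i}=0$ for $0\le i<m_k$. Consequently, the polynomials $q$ of Definition \ref{def:HP} are the non-zero elements of
\[
S_n=\{q\in\Pi_M:\ [qg]_n=0\ \text{ for all }g\in V\}.
\]
This space is the common kernel of the $M$ functionals $q\mapsto[qz^if_k]_n$ on the $(M+1)$-dimensional space $\Pi_M$. In particular, $\dim S_n\ge1$.

\subsection{Proof of Theorem \ref{main}}

We begin by assuming b), and we prove that a) holds, $Q=\mathcal{Q}$, and $\theta^*\le\theta$.

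Since $Q_{n,\bfm}\to Q$, we have $\deg Q_{n,\bfm}=M$ for large $n$, and $Q$ is monic. By uniqueness, $Q_{n,\bfm}$ divides every element of $S_n$. Hence $S_n=\mathbb{C}\,Q_{n,\bfm}$, and the $M$ functionals above are linearly independent, for all large $n$. If a non-trivial linear combination $g$ of the series $z^if_k$ were a polynomial, possibly zero, the corresponding functional $q\mapsto[qg]_n$ would vanish on $\Pi_M$ for large $n$, contradicting this independence. So $\dim V=M$ and $V$ contains no non-zero polynomial.

Fix $t\in(\theta,1)$. Lemma \ref{lem:gain} and Theorem \ref{thm:count} now apply to $V$ with $Q_n=Q_{n,\bfm}$. As $f_k\in V$ for each $k$, the lemma gives $R_0(\bff)>0$. If $(z-\xi)^s$ divides $Q$, the theorem gives an element of $G_{\xi,s}$ whose only singularity in $D_{|\xi|/t}$ is $\xi$. Conversely, if $g\in G_{\xi,s}$, then $R_0(g)=|\xi|$; by the lemma $Qg$ is analytic at $\xi$, and so $(z-\xi)^s$ divides $Q$.

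Thus the system poles are the zeros of $Q$, and their orders are the multiplicities. This proves a) and $Q=\mathcal{Q}$. We have also seen that $r_{\xi,s}\ge|\xi|/t$ for each $\xi\in\mathcal{P}$ and each $s$ up to its order. Therefore $\theta^*\le t$, and letting $t\downarrow\theta$ we get $\theta^*\le\theta$.

\medskip

Next we assume a), and we prove that b) holds with $Q=\mathcal{Q}$ and $\theta\le\theta^*$.

We have $\deg\mathcal{Q}=M$, $\mathcal{Q}(0)\ne0$, and $\theta^*<1$. Fix $t\in(\theta^*,1)$. For each $n$ choose any $q_n\in S_n$ with $\|q_n\|=1$, and divide it by $\mathcal{Q}$:
\[
q_n=\lambda_n\mathcal{Q}+v_n,\qquad\lambda_n\in\mathbb{C},\quad\deg v_n<M.
\]
Let $\xi$ be a system pole of order $\tau$. Since $r_{\xi,s}>|\xi|/t$ for $s=1,\dots,\tau$, Lemma \ref{lem:direct} applies and gives
\[
\rho\bigl(v_n^{(j)}(\xi)\bigr)=\rho\bigl(q_n^{(j)}(\xi)\bigr)\le t,\qquad 0\le j<\tau.
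\]
As $\xi$ ranges over $\mathcal{P}$, these $M$ values of a polynomial and its derivatives form a system of linear coordinates on $\Pi_{M-1}$. Hence $\rho(\|v_n\|)\le t$. It follows that $|\lambda_n|\to1/\|\mathcal{Q}\|$, and so
\begin{equation}\label{conv}
\rho\bigl(\|q_n/\lambda_n-\mathcal{Q}\|\bigr)\le t.
\end{equation}

It remains to identify $q_n/\lambda_n$ with $Q_{n,\bfm}$. For large $n$, no non-zero element of $S_n$ has degree less than $M$; otherwise we could have chosen the $q_n$ with $\lambda_n=0$ infinitely often. In particular, $\dim S_n=1$. Also, $q_n(0)\ne0$ for large $n$ by \eqref{conv}. A common zero $\zeta$ of $q_n$ and its numerators $P_1,\dots,P_d$ would then be non-zero, so division by $z-\zeta$ would preserve a.1) and a.2) and yield an element of $S_n$ of degree $M-1$. Hence there is nothing to cancel, and $Q_{n,\bfm}=q_n/\lambda_n$ is unique for all large $n$. Letting $t\downarrow\theta^*$ in \eqref{conv}, we obtain b) with $Q=\mathcal{Q}$ and $\theta\le\theta^*$.

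\medskip

So a) and b) are equivalent, and the two inequalities give $\theta=\theta^*$. \hfill$\Box$

\subsection{A final remark}

In the inverse part, the geometric rate is needed only for the inequality $R_0(Qg)\ge R_0(g)/t$, which is what makes the maps $\pi_r$ well defined. If the denominators are merely assumed to converge, the singularities need not be poles and there are no principal parts to count. For that problem, see the conjecture in \cite{Lop} and the results in \cite{LZ}.

\end{document}
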